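\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
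\newtheorem{remark}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\title[Depth and singularities of matrix semicircles]
{The depth of a pencil and the singularities of matrix semicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=\sum_{i=1}^r A_i\otimes s_i$, where the $A_i$ are arbitrary Hermitian
matrices and the $s_i$ are free semicircular variables. We show that the
behavior of the spectral density $f$ at the origin is decided by one integer
$\ell$, the depth of the pencil $\sum A_ix_i$, which is the Loewy length of a
canonical full subquotient. If $\ell=0$, the origin is isolated in the
spectrum. Otherwise $f(x)\sim c\,|x|^{-(\ell-1)/(\ell+1)}$, and for full
pencils we give a formula for $c$. The exponent was previously known for
LR-semisimple pencils, for full pencils in two variables, and for variance
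profiles.

For biased matrix semicircles we prove the optimal bound
$f(x)=O(|x-\lambda|^{1/\ell-1})$ at every real point $\lambda$. We also show
that LR-semisimplicity implies non-singularity, and that the converse holds
when the matrix-valued density is positive definite. As a consequence, the
distribution function of a self-adjoint polynomial of degree $d$ in free
semicircular variables is H\"older continuous with the optimal exponent $1/d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a pencil $A=A_0+\sum_{i=1}^rA_ix_i$ with Hermitian $n\times n$
coefficients. Substituting free standard semicircular variables for the $x_i$
gives the \textbf{matrix semicircle}
$S=A_0\otimes1+\sum_{i=1}^r A_i\otimes s_i$. We call $A$ and $S$
\textbf{unbiased} if $A_0=0$. The spectral distribution $\mu_S$ consists of
finitely many atoms and a part $f(x)\,dx$. This paper studies where $f$ can
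blow up, and how fast.

The atoms were determined by Mai, Speicher and Yin \cite{MSY}: there is none at
$0$ exactly when $A$ is full. Kargin \cite{K1} proved that an unbiased $S$ is
\textbf{non-singular} at $0$, meaning that its matrix-valued Cauchy transform
$G$ is continuous up to the real axis there, exactly when $A$ is
\textbf{LR-semisimple}. The latter means that $LAR$ is a direct sum of
unsplittable pencils for some invertible matrices $L,R$. He asked which
exponents occur in the singular case, whether the pencil controls them, and
what happens when $A_0\ne0$.

The exponent has been computed for two classes of singular pencils. For
variance profiles, Kr\"uger and Renfrew \cite{KR} found a blow-up
$|x|^{-m/(m+2)}$, where $m$ is the length of a longest chain in the zero
pattern of the profile; see also \cite{Kol}. For full unbiased pencils with
$r=2$, Kargin \cite{K2} found the same law, with $m+1$ the size of the largest
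Jordan block, and he computed the constant for each canonical cell. The first
result relies on a reduction to diagonal matrices, and the second on the
canonical form of a pair of Hermitian matrices. A general pencil admits
neither.

Our answer is stated in terms of the following invariant. Every square pencil
has a canonical full subquotient, its \textbf{core}, which equals $A$ if $A$ is
full and may be empty otherwise. The \textbf{depth} $\ell(A)$ is the least
$\ell$ for which the core is left--right equivalent to a pencil
\[
\begin{pmatrix}D_1&\cdots&*\\&\ddots&\vdots\\0&&D_\ell\end{pmatrix}
\qquad\text{with all $D_j$ LR-semisimple.}
\]
An empty core has depth $0$. Precise definitions are in \S\ref{sec:core}.

\bigskip
\noindent\textbf{Main Results.}

\begin{mainthm}[A]
Let $A$ be any unbiased Hermitian pencil of size $n$, and let $\ell=\ell(A)$.
\begin{enumerate}[label=\textup{(\roman*)}]
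\item If $\ell=0$, then $0$ is an isolated point of the spectrum of $S$.
\item If $\ell\ge1$, there is $c>0$ such that
\[
f(x)\sim c\,|x|^{-\frac{\ell-1}{\ell+1}}\qquad(x\to0).
\]
\item If $A$ is full, then
\[
c=\frac1{\pi n}\,\sin\Big(\frac{\pi}{\ell+1}\Big)\,\kappa(A)^{\frac2{\ell+1}},
\]
where $\kappa(A)>0$ is given by the finite-dimensional formula
\eqref{eq:kappa}.
\end{enumerate}
\end{mainthm}

The LR-semisimple pencils of \cite{K1} are the full pencils of depth one.
Theorem~A answers the first two questions above for all $n$ and $r$. The next
theorem concerns the third.

\begin{mainthm}[B]
Let $A$ be any Hermitian pencil, let $\lambda\in\R$, and let
$\ell=\ell(A-\lambda I)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ell=0$, then $\lambda$ is an isolated point of the spectrum of $S$.
If $\ell\geq1$, then $f(x)=O(|x-\lambda|^{1/\ell-1})$ as $x\to\lambda$. For
every $\ell\geq 1$ this exponent is attained by some pencil.
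\item If $A-\lambda I$ is LR-semisimple, then $S$ is non-singular at $\lambda$.
\item If $S$ is non-singular at $\lambda$ and $-\Im G(\lambda+i0)\succ0$, then
$A-\lambda I$ is LR-semisimple.
\end{enumerate}
\end{mainthm}

When $A_0=0$ and $\lambda=0$, the positivity in (iii) follows from
non-singularity \cite[\S5.1]{K1}. Thus (ii) and (iii) extend Kargin's
equivalence to every bias and every real point. In general the positivity
hypothesis cannot be omitted (Example~\ref{exa:outside}). Part (ii) requires no
flatness assumption of the kind used in \cite{AEK19,AEK20}.

\medskip
\noindent\textbf{Consequence for polynomials.}

\begin{mainthm}[C]
Let $P\in\C\langle x_1,\dots,x_r\rangle$ be self-adjoint of degree $d\ge1$, and
let $\mu_P=f_P(x)\,dx$ be the distribution of $P(s_1,\dots,s_r)$. If
$\lambda\in\R$ and $P-\lambda$ is a product of $m$ irreducible polynomials,
then $f_P(x)=O(|x-\lambda|^{1/m-1})$ as $x\to\lambda$. Moreover,
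\[
\mu_P([a,b])\le C_P\,(b-a)^{1/d}\qquad\text{for all }a<b.
\]
\end{mainthm}

The polynomial $x_1^d$ shows that $1/d$ is optimal. Absolute continuity of
$\mu_P$ is due to Shlyakhtenko and Skoufranis \cite{SS}. Banna and Mai
\cite{BM} obtained explicit H\"older exponents for a much wider class of
variables, but these decay exponentially in $d$. By Theorem~C, $f_P$ can blow
up only where $P-\lambda$ factors. Related statements are the description of
the edges of quadratic polynomials in \cite{FKN}, and the regularity of the
Dyson equation of a noncomposite polynomial outside a finite set in \cite{BU}.

\medskip
\noindent\textbf{Hierarchy.}
For full unbiased pencils, the depth refines the distinction between
non-singular and singular into a scale:
\[
\underbrace{\ell=1}_{f\,\asymp\,1}\qquad
\underbrace{\ell=2}_{f\,\asymp\,|x|^{-1/3}}\qquad
\underbrace{\ell=3}_{f\,\asymp\,|x|^{-1/2}}\qquad\cdots\qquad
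\underbrace{\ell=n}_{f\,\asymp\,|x|^{-(n-1)/(n+1)}}
\]
A pencil that is not full produces an atom at $0$, surrounded either by a gap
or by one of the same power laws.

\medskip
\noindent\textbf{Strategy of proof.}

\medskip
\textbf{Algebraic (\S\ref{sec:algebra}).}
We triangularize a full pencil along its socle series and make the diagonal
blocks doubly stochastic. Maximality of the socle forces the blocks just above
the diagonal to be nondegenerate, and this gives $\kappa(A)>0$.

\medskip
\textbf{Variational (\S\S\ref{sec:var}--\ref{sec:asymp}).}
On the imaginary axis, the Cauchy transform is the derivative of the minimum of
a penalized scaling functional. In the triangular form, this functional is
governed by $\ell+1$ terms whose product is at least $u^2\kappa^2$. The AM--GM
inequality then gives the exponent and the constant together. The unpenalized
functional is that of Kempf--Ness \cite{KN} and Gurvits \cite{Gur}; its relation
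to the Fuglede--Kadison determinant appears in \cite{MS} and \cite{K3}. The
principle that filtrations with semisimple quotients control such degenerations
is developed for gradient flows in \cite{HKKP}.

\medskip
\textbf{Expansion (\S\S\ref{sec:expand}--\ref{sec:wegner}).}
If a rectangular pencil strictly enlarges every nonzero subspace, then its
value at $s$ is bounded below. This reduces any pencil to its core. Applied to
hyperplanes, it also shows that the small singular vectors of an unsplittable
pencil are spread over all directions of $\C^n$, which takes the place of
flatness.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:defs} fixes notation and defines the core and the depth.
Section~\ref{sec:algebra} constructs $\kappa(A)$, and
Section~\ref{sec:analysis} contains the spectral estimates.
Section~\ref{sec:main} proves the converse in Theorem~B and then the three
theorems. Section~\ref{sec:discussion} gives examples and describes what
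remains open. Two standard lemmas are proved in the appendix.

\section{Definitions and structural results}\label{sec:defs}

\subsection{Pencils and Cauchy transforms}

The variables $s_1,\dots,s_r$ lie in a von Neumann algebra $\mathcal A$ with a
faithful normal tracial state $\varphi$. We put
$\E=\mathrm{id}\otimes\varphi$ and $\tau=\Tr\otimes\varphi$, where $\Tr$ is
the unnormalized trace. The normalized trace is $\tr$.

A \textbf{pencil} $A=A_0+\sum_{i\ge1}A_ix_i$ may be non-Hermitian or
rectangular. Adjoints, and products with constant matrices, are taken
coefficientwise. We write
\[
A(s)=A_0\otimes1+\sum_{i\ge1}A_i\otimes s_i,\qquad
\eta_A(Y)=\sum_{i\ge1}A_iYA_i^*,\qquad
\|A\|_F^2=\sum_{i\ge0}\Tr A_i^*A_i .
\]

Let $A$ be Hermitian and $S=A(s)$. Put $G(z)=\E(z-S)^{-1}$ for $\Im z>0$, and
$W(u)=iG(iu)=\E(u+iS)^{-1}$ for $\Re u>0$. Then $W(u)$ solves Speicher's
equation
\begin{equation}\label{eq:dyson}
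W^{-1}=uI+iA_0+\eta_A(W)
\end{equation}
\cite[Chapter~9]{MiSp}, and it is the only solution with $\Re W\succ0$
\cite[Theorem~2.1]{HFS}. In particular, the graph of $W$ over $(0,\infty)$ is
semialgebraic. By the Tarski--Seidenberg theorem the real and imaginary parts
of its entries are algebraic there. By analytic continuation, the entries of
$G$ are algebraic functions.

We say that $S$ is \textbf{non-singular at $\lambda\in\R$} if $G$ extends
continuously to a real neighborhood of $\lambda$. By Puiseux's theorem this is
equivalent to boundedness of $G(\lambda+iy)$ as $y\downarrow0$, so it agrees
with the definition by non-tangential limits in \cite{K1}.

\begin{lemma}[Local expansions]\label{lem:puiseux}
Let $\nu$ be a finite positive measure with compact support in $\R$, whose
Cauchy transform $g$ is algebraic. Then $\nu$ is a sum of finitely many atoms
and a measure $f_\nu(x)\,dx$. For each $\lambda\in\R$ there is an integer
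$q\ge1$ and an expansion, convergent for small $z$ in the upper half-plane,
\begin{equation}\label{eq:puiseux}
g(\lambda+z)=\frac{\nu(\{\lambda\})}z+\sum_{j>-q}c_jz^{j/q},
\end{equation}
and $f_\nu(\lambda+x)=-\frac1\pi\Im\sum_j c_j(x+i0)^{j/q}$ for small $x\ne0$.
If $\nu(\{0<|x-\lambda|\le\eps\})=O(\eps^\beta)$ with $0<\beta\le1$, then
$c_j=0$ whenever $j/q<\beta-1$.
\end{lemma}

The proof is in Appendix~\ref{app}. For a square pencil $A$ of size $n$, not
necessarily Hermitian, and for $u>0$, put $T=A(s)$ and
\[
X_u=u\,\E(u^2+TT^*)^{-1},\qquad Y_u=u\,\E(u^2+T^*T)^{-1}.
\]
These matrices have equal traces. We denote by $\nu_A$ the spectral
distribution of $H(s)$, where
$H=\bigl(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\bigr)$. It is the
symmetrized distribution of $|T|$.

\begin{lemma}[Hermitization]\label{lem:herm}
We have $\Tr\big(X_u\,\eta_A(Y_u)\big)\le n$. If $A_0=0$ and $X,Y\succ0$ satisfy
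\begin{equation}\label{eq:XY}
X^{-1}=uI+\eta_A(Y),\qquad Y^{-1}=uI+\eta_{A^*}(X),
\end{equation}
then $X=X_u$ and $Y=Y_u$.
\end{lemma}

\begin{proof}
Let $W=\E(u+iH(s))^{-1}$. Then $K:=\Re W=\diag(X_u,Y_u)$. Write
$W=K^{1/2}(I+iM)K^{1/2}$ with $M$ Hermitian. The real part of
\eqref{eq:dyson} gives
\[
\eta_H(K)\preceq\Re(W^{-1})=K^{-1/2}(I+M^2)^{-1}K^{-1/2}\preceq K^{-1}.
\]
The upper left block reads $\eta_A(Y_u)\preceq X_u^{-1}$, which proves the
first claim. In the second, $\diag(X,Y)$ is a positive definite solution of
\eqref{eq:dyson} for $H$, so it equals $W$.
\end{proof}

\subsection{Counting small singular values}

For a matrix $T$ over $\mathcal A$ let
$\NN_T(\eps)=\tau\big(\mathbf 1_{[0,\eps]}(|T|)\big)$. This function is
additive under direct sums, and $\NN_{T^*}=\NN_T$ if $T$ is square. For a
Hermitian pencil,
$\NN_{S-\lambda}(\eps)=n\,\mu_S([\lambda-\eps,\lambda+\eps])$. The next lemma
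is standard (compare \cite[\S2.1]{Luck}) and is also proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:count}
Let $T,T',U,V\in M_n(\mathcal A)$, with $U,V$ invertible. There is $C=C(U,V)$
such that for all $\eps,\eps'>0$,
\[
\NN_{TT'}(\eps\eps')\le\NN_T(\eps)+\NN_{T'}(\eps'),\qquad
\NN_T(\eps/C)\le\NN_{UTV}(\eps)\le\NN_T(C\eps).
\]
\end{lemma}

\subsection{The core and the depth}\label{sec:core}

In all algebraic notions, $A_0$ is treated like the other coefficients. For a
subspace $\RR$ of the domain of $A$, put
\[
A\RR=\sum_{i\ge0}A_i\RR,\qquad e(\RR)=\dim\RR-\dim A\RR .
\]
Let $A$ be square of size $n$, and let $k(A)=\max_\RR e(\RR)\ge0$. We call
$\RR$ \textbf{tight} if $e(\RR)=k(A)$.

\begin{defi}
The pencil $A$ is \textbf{full} if $k(A)=0$. It is \textbf{unsplittable} if it
is full, $n\ge1$, and its only tight subspaces are $0$ and $\C^n$. It is
\textbf{LR-semisimple} if $LAR$ is a direct sum of unsplittable pencils for
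some $L,R\in GL_n(\C)$.
\end{defi}

These are the notions of \cite[\S2.2]{K1}, applied to $(A_0,\dots,A_r)$. They
are preserved by taking adjoints, since $A\RR\subseteq\LL$ is equivalent to
$A^*\LL^\perp\subseteq\RR^\perp$.

We have $e(\RR+\RR')+e(\RR\cap\RR')\ge e(\RR)+e(\RR')$, so sums and
intersections of tight subspaces are tight. Hence there are a smallest tight
subspace $\RR_-$ and a largest one $\RR_+$.

\begin{defi}
The \textbf{core} of $A$ is the induced pencil
$A^\circ\colon\RR_+/\RR_-\to A\RR_+/A\RR_-$.
\end{defi}

The core is square. It is full because, for $A^\circ$, the value of $e$ at
$\RR/\RR_-$ is $e(\RR)-k(A)\le0$. If $A$ is full, then $A^\circ=A$.

A \textbf{morphism} $A\to B$ of pencils is a pair of matrices $(p,q)$ with
$Bp=qA$. It satisfies $A\ker p\subseteq\ker q$ and
$B\operatorname{im}p\subseteq\operatorname{im}q$. If both pencils are full,
these inclusions force $\rank p=\rank q$, so the kernel, image and cokernel are
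again square and full. Thus full pencils form an abelian category whose objects
have finite length, a special case of King's construction \cite{King}. The
subobjects of $A$ correspond to its tight subspaces. The simple objects are the
unsplittable pencils, and the semisimple objects are the LR-semisimple ones.

The \textbf{socle} of a full pencil is the sum of its simple subobjects. It
contains the image of every morphism from a semisimple object. The
\textbf{socle series}
$0=\RR_0\subsetneq\RR_1\subsetneq\dots\subsetneq\RR_\ell=\C^n$ is defined by
taking $\RR_j/\RR_{j-1}$ to be the socle of the quotient by $\RR_{j-1}$.

\begin{defi}
The \textbf{depth} $\ell(A)$ is the length of the socle series of $A^\circ$,
that is, its Loewy length.
\end{defi}

By induction, the $j$-th term of any filtration with semisimple quotients lies
in $\RR_j$. So this definition agrees with the one in the introduction.

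\section{An algebraic normal form}\label{sec:algebra}

All pencils in this section are unbiased.

\subsection{Doubly stochastic pencils}

A pencil $D$ of size $m$ is \textbf{doubly stochastic} if
$\sum D_iD_i^*=\sum D_i^*D_i=I$. Let $\EE(D)$ be the unital algebra of matrices
$p$ such that $Dp=\hat pD$ for some $\hat p$, and let $\EE(D)^\times$ be its
group of invertible elements. Necessarily $\hat p=\sum D_ipD_i^*$.

\begin{lemma}\label{lem:end}
The algebra $\EE(D)$ is closed under adjoints. The map $p\mapsto\hat p$ is a
unital $*$-homomorphism that preserves the Frobenius norm and the determinant.
\end{lemma}

\begin{proof}
The map is unital, multiplicative and trace-preserving. So it preserves the
traces of all powers, and hence the determinant. Also
$\|p\|_F=\|Dp\|_F=\|\hat pD\|_F=\|\hat p\|_F$. Finally,
\[
\|Dp^*-\hat p^*D\|_F^2
=\|p\|_F^2+\|\hat p\|_F^2-2\Re\sum_i\Tr(D_ipD_i^*\hat p^*)=0.\qedhere
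\]
\end{proof}

For $g,h\in GL_m(\C)$ put
\[
\Delta_D(g,h)=\|gDh\|_F^2-\log|\det gh|^2-m .
\]
By Lemma~\ref{lem:end}, $\Delta_D(g\hat p,p^{-1}h)=\Delta_D(g,h)$ for
$p\in\EE(D)^\times$. In particular $\Delta_D(\hat p^{-1},p)=0$. We need the
following stable form of the Kempf--Ness uniqueness theorem.

\begin{lemma}[Almost minimizers]\label{lem:almost}
We have $\Delta_D\ge0$. For every $\theta\in(0,1)$ there is $\delta>0$ such
that, if $\Delta_D(g,h)<\delta$, then $g=g'\hat p^{-1}$ and $h=ph'$, where
$p\in\EE(D)^\times$ and all singular values of $g'$ and $h'$ are at least
$1-\theta$.
\end{lemma}

\begin{proof}
Write $g^*g=e^a$ and $hh^*=e^b$ with $a,b$ Hermitian. Let $(v_\alpha)$ and
$(v'_\gamma)$ be orthonormal eigenbases of $a$ and $b$, with eigenvalues
$a_\alpha$ and $b_\gamma$. The matrix
$w_{\alpha\gamma}=\sum_i|v_\alpha^*D_iv'_\gamma|^2$ is doubly stochastic, so
\[
\Delta_D(g,h)=\psi(a,b):=\sum_{\alpha,\gamma}w_{\alpha\gamma}
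\big(e^{a_\alpha+b_\gamma}-1-(a_\alpha+b_\gamma)\big)\ge0 .
\]
The function $\psi$ is continuous, and $\psi(ta,tb)$ is nondecreasing in
$t\ge0$. It vanishes exactly when $aD+Db=0$, that is, on the real subspace
$\mathcal V=\{(-\hat z,z):z=z^*\in\EE(D)\}$. Let $\delta>0$ be the minimum of
$\psi$ on the Frobenius sphere of radius $\theta$ in $\mathcal V^\perp$.

Given $(g,h)$, choose $p\in\EE(D)^\times$ so that the pair
$(g',h')=(g\hat p,p^{-1}h)$ has the least value of $\|a\|_F^2+\|b\|_F^2$, where
now $e^a=g'^*g'$ and $e^b=h'h'^*$. The minimum exists because a bound on $b$
bounds both $p$ and $p^{-1}$. Replacing $p$ by $pe^{tz}$, with
$z=z^*\in\EE(D)$, replaces $e^a$ by $e^{t\hat z}e^ae^{t\hat z}$ and $e^b$ by
$e^{-tz}e^be^{-tz}$. Since
$\frac{d}{dt}\Tr(\log X)^2=2\Tr(X^{-1}(\log X)\dot X)$, the first-order
condition is $4\Tr(a\hat z)-4\Tr(bz)=0$. Thus $(a,b)\in\mathcal V^\perp$.

If $\psi(a,b)<\delta$, monotonicity along rays gives
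$\|a\|_F^2+\|b\|_F^2<\theta^2$. The singular values of $g'$ and $h'$ are then
at least $e^{-\theta/2}\ge1-\theta$.
\end{proof}

\subsection{The socle normal form and the constant
\texorpdfstring{$\kappa$}{kappa}}\label{sec:normal}

Let $A$ be full, of size $n\geq 1$ and depth $\ell$. Every LR-semisimple pencil
is left--right equivalent to a doubly stochastic one (\cite[Theorem~4.7]{Gur};
see \cite[\S3.3]{K1}). So we can choose $L,R\in GL_n(\C)$, adapted to the socle
series, such that
\begin{equation}\label{eq:normal}
B:=LAR=\begin{pmatrix}
D_1&E_1&\cdots&*\\ &D_2&\ddots&\vdots\\ &&\ddots&E_{\ell-1}\\ 0&&&D_\ell
\end{pmatrix}
\end{equation}
with each $D_j$ doubly stochastic. Let $\ZZ_j$ be the space of pencils
$D_jy+y'D_{j+1}$, where $y,y'$ are constant matrices. Multiplying $B$ on both
sides by constant block upper triangular unipotent matrices changes each $E_j$
by an arbitrary element of $\ZZ_j$. We use this to arrange
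\begin{equation}\label{eq:orth}
E_j\perp\ZZ_j\qquad(1\le j<\ell)
\end{equation}
in the Frobenius inner product.

Let $R_j$ be the block columns of $R$ and $L_j$ the block rows of $L$. The last
normalization does not change $R_1$ or $L_\ell$. For
$\mathbf p=(p_1,\dots,p_\ell)$ with $p_j\in\EE(D_j)^\times$, put
\[
F_0=\|R_1p_1\|_F,\qquad
F_j=\|\hat p_j^{-1}E_jp_{j+1}\|_F\quad(1\le j<\ell),\qquad
F_\ell=\|\hat p_\ell^{-1}L_\ell\|_F,
\]
and define
\begin{equation}\label{eq:kappa}
\kappa(A)=\inf_{\mathbf p}\ F_0(\mathbf p)F_1(\mathbf p)\cdots F_\ell(\mathbf p).
\end{equation}
Theorem~\ref{theo:full} will show that this number does not depend on the
choice of $L$ and $R$. If every $D_j$ is unsplittable, the $p_j$ are scalars by
Schur's lemma, and
\begin{equation}\label{eq:uniserial}
\kappa(A)=\|R_1\|_F\,\|E_1\|_F\cdots\|E_{\ell-1}\|_F\,\|L_\ell\|_F .
\end{equation}

\begin{lemma}\label{lem:orth}
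For every $\mathbf p$ and every $Z\in\ZZ_j$ we have
$\|\hat p_j^{-1}(E_j+Z)p_{j+1}\|_F\ge F_j(\mathbf p)$.
\end{lemma}

\begin{proof}
For $p\in\EE(D_j)$ and $q\in\EE(D_{j+1})$, the map $Z\mapsto\hat pZq$ preserves
$\ZZ_j$, because
$\hat p(D_jy+y'D_{j+1})q=D_j(pyq)+(\hat py'\hat q)D_{j+1}$. By
Lemma~\ref{lem:end} its adjoint is a map of the same kind. So it preserves
$\ZZ_j^\perp$ as well, and the claim follows from \eqref{eq:orth}.
\end{proof}

\begin{propo}\label{propo:kappa}
We have $\kappa(A)>0$.
\end{propo}

\begin{proof}
We first show that $p\mapsto E_jp$ is injective on $\EE(D_{j+1})$. If
$E_jp=0$, then
\[
\begin{pmatrix}D_j&E_j\\0&D_{j+1}\end{pmatrix}\begin{pmatrix}0\\p\end{pmatrix}
=\begin{pmatrix}0\\\hat p\end{pmatrix}D_{j+1}.
\]
This defines a morphism from the semisimple pencil $D_{j+1}$ into the quotient
of $B$ by its first $j-1$ blocks. The image lies in the socle of that quotient,
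which is the block $D_j$. Hence $p=0$.

The matrix $R_1$ is also injective, and $L_\ell\ne0$. Since
$\|\hat p_j\|_F=\|p_j\|_F$, there is $c>0$, independent of $\mathbf p$, such
that
\[
F_0\ge c\|p_1\|_F,\qquad
F_j\ge\frac{\|E_jp_{j+1}\|_F}{\|\hat p_j\|_F}
\ge c\,\frac{\|p_{j+1}\|_F}{\|p_j\|_F},\qquad
F_\ell\ge\frac c{\|p_\ell\|_F}.
\]
The product telescopes, and $\kappa(A)\ge c^{\ell+1}$.
\end{proof}

\section{The spectral estimates}\label{sec:analysis}

The pencils in this section need not be Hermitian.

\subsection{A variational formula}\label{sec:var}

Let $A$ be square and unbiased. For $u>0$ and $g,h\in GL_n(\C)$ put
\[
J_u(g,h)=\|gAh\|_F^2+u\|g\|_F^2+u\|h\|_F^2-\log|\det gh|^2,\qquad
\Phi(u)=\inf_{g,h}J_u(g,h).
\]

\begin{lemma}\label{lem:var}
The infimum is attained. The function $\Phi$ is concave and differentiable, and
$\Phi'(u)=2\Tr Y_u$.
\end{lemma}

\begin{proof}
In terms of $X=g^*g$ and $Y=hh^*$,
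\[
J_u=\Tr\big(X\eta_A(Y)\big)+(u\Tr X-\log\det X)+(u\Tr Y-\log\det Y).
\]
The first term is nonnegative. The other two are bounded below and have compact
sublevel sets in the positive definite cone. So a minimizer exists. Its
first-order conditions are \eqref{eq:XY}, and it equals $(X_u,Y_u)$ by
Lemma~\ref{lem:herm}. As an infimum of affine functions, $\Phi$ is concave, and
$\Tr X_u+\Tr Y_u=2\Tr Y_u$ is a supergradient at $u$. This supergradient is
continuous in $u$, so it is the derivative.
\end{proof}

\subsection{Asymptotics for full unbiased pencils}\label{sec:asymp}

\begin{theo}\label{theo:full}
Let $A$ be a full unbiased pencil of size $n\ge1$ and depth $\ell$. Put
$\beta=2/(\ell+1)$ and $\kappa=\kappa(A)$. Then
\begin{equation}\label{eq:Yasymp}
\Tr Y_u\sim\kappa^\beta u^{\beta-1}\qquad(u\downarrow0).
\end{equation}
The measure $\nu_A$ has no atom at $0$, and as $x\to0$ its density is
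asymptotic to
\[
\frac{\kappa^\beta}{\pi n}\sin\Big(\frac\pi{\ell+1}\Big)|x|^{\beta-1}.
\]
In particular, $\NN_{A(s)}(\eps)\asymp\eps^\beta$ as $\eps\downarrow0$.
\end{theo}

\begin{proof}
\textbf{Step 1: triangular coordinates.}
We use \eqref{eq:normal} and write the arguments of $J_u$ as $(gL,Rh)$. The
value is unchanged if $g$ is multiplied by a unitary on the left, or $h$ by a
unitary on the right. So it suffices to consider block upper triangular $g$ and
$h$. Denote their diagonal blocks by $g_j$ and $h_j$, and put
$c_0=n-\log|\det LR|^2$. Then
\begin{equation}\label{eq:split}
\begin{split}
J_u(gL,Rh)-c_0={}&\sum_j\Delta_{D_j}(g_j,h_j)+\sum_{j<k}\|(gBh)_{jk}\|_F^2\\
&+u\|Rh\|_F^2+u\|gL\|_F^2 .
\end{split}
\end{equation}
All terms on the right are nonnegative.

\medskip\noindent\textbf{Step 2: upper bound.}
Fix $\mathbf p$. Multiplying each $p_j$ by a number $\rho_j>0$ multiplies
$F_0,\dots,F_\ell$ by $\rho_1,\rho_2/\rho_1,\dots,1/\rho_\ell$. So we can make
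all the $F_j$ equal without changing their product. Put $t=u^{1/(\ell+1)}$, and
take $g,h$ block diagonal with
\[
h_j=t^{\,j-(\ell+1)/2}p_j,\qquad g_j=t^{\,(\ell+1)/2-j}\hat p_j^{-1}.
\]
The terms $\Delta_{D_j}$ vanish, and the right side of \eqref{eq:split} becomes
\[
\sum_{j<k}t^{2(k-j)}\|\hat p_j^{-1}B_{jk}p_k\|_F^2
+\sum_jt^{2j}\|R_jp_j\|_F^2
+\sum_jt^{2(\ell+1-j)}\|\hat p_j^{-1}L_j\|_F^2 .
\]
This equals $t^2\sum_{j=0}^\ell F_j^2+O(t^4)$. Since $t^2=u^\beta$ and
$\sum F_j^2=(\ell+1)(F_0\cdots F_\ell)^\beta$, taking the infimum over
$\mathbf p$ gives
\begin{equation}\label{eq:upper}
\limsup_{u\downarrow0}\,u^{-\beta}(\Phi(u)-c_0)\le(\ell+1)\kappa^\beta .
\end{equation}

\medskip\noindent\textbf{Step 3: lower bound.}
Fix $\theta\in(0,1)$, and let $(g,h)$ minimize \eqref{eq:split}. By
\eqref{eq:upper}, each $\Delta_{D_j}(g_j,h_j)$ tends to $0$ with $u$. For small
$u$, Lemma~\ref{lem:almost} therefore gives $g_j=g_j'\hat p_j^{-1}$ and
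$h_j=p_jh_j'$, where the singular values of $g_j'$ and $h_j'$ are at least
$1-\theta$. The tuple $\mathbf p$ depends on $u$, and we need no bound on it.

By triangularity,
\[
(gBh)_{j,j+1}=g_j(E_j+Z_j)h_{j+1},\qquad
Z_j=D_jh_{j,j+1}h_{j+1}^{-1}+g_j^{-1}g_{j,j+1}D_{j+1}\in\ZZ_j .
\]
By Lemma~\ref{lem:orth}, this block has norm at least
$(1-\theta)^2F_j(\mathbf p)$. The first block column of $Rh$ is $R_1h_1$, of
norm at least $(1-\theta)F_0(\mathbf p)$. The last block row of $gL$ is
$g_\ell L_\ell$, of norm at least $(1-\theta)F_\ell(\mathbf p)$. We keep these
$\ell+1$ contributions to \eqref{eq:split} and apply AM--GM:
\[
\Phi(u)-c_0\ge(1-\theta)^4\Big(uF_0^2+\sum_{j=1}^{\ell-1}F_j^2+uF_\ell^2\Big)
\ge(1-\theta)^4(\ell+1)(u^2\kappa^2)^{1/(\ell+1)} .
\]
Since $\theta$ is arbitrary and $\kappa>0$ by Proposition~\ref{propo:kappa}, we
conclude that $\Phi(u)-c_0\sim(\ell+1)\kappa^\beta u^\beta$.

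\medskip\noindent\textbf{Step 4: the density.}
By concavity, for $0<\delta<1$,
\[
\frac{\Phi(u+\delta u)-\Phi(u)}{\delta u}\le\Phi'(u)
\le\frac{\Phi(u)-\Phi(u-\delta u)}{\delta u}.
\]
Divide by $u^{\beta-1}$, let $u\downarrow0$, and then let $\delta\downarrow0$.
This gives $\Phi'(u)\sim2\kappa^\beta u^{\beta-1}$, which is \eqref{eq:Yasymp}
by Lemma~\ref{lem:var}.

The measure $\nu_A$ is symmetric, so its Cauchy transform at $iu$ equals
$-\frac in\Tr Y_u$. Hence the leading term of its expansion \eqref{eq:puiseux}
at $0$ is $-\frac in\kappa^\beta(-iz)^{\beta-1}$. In particular there is no
atom. For real $x\neq0$,
\[
\Re(-ix)^{\beta-1}=\cos\big(\tfrac\pi2(1-\beta)\big)|x|^{\beta-1}
=\sin\big(\tfrac\pi{\ell+1}\big)|x|^{\beta-1},
\]
which gives the density. Finally,
$\NN_{A(s)}(\eps)=n\,\nu_A([-\eps,\eps])$.
\end{proof}

\subsection{Expanding \texorpdfstring{$\Rightarrow$}{implies} bounded below}
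\label{sec:expand}

From here on a constant term is allowed. An $m\times n$ pencil $B$ is
\textbf{expanding} if $\dim B\RR>\dim\RR$ for every nonzero subspace
$\RR\subseteq\C^n$. The next proof adapts the net argument used for the least
singular value of tall random matrices; see, for example, \cite{LPRT}.

\begin{propo}\label{propo:expand}
If $B$ is expanding, then $B(s)^*B(s)$ is invertible.
\end{propo}

\begin{proof}
Let $X=(X_1,\dots,X_r)$ be independent $N\times N$ GUE matrices whose entries
have variance $1/N$. Call an event \textit{likely} if its probability tends to
$1$ as $N\to\infty$. There is a constant $M$ such that $\|B(X)\|\le M$ is
likely. We will find $c>0$ such that $B(X)^*B(X)\succeq c^2$ is likely. This
suffices. Indeed, by Voiculescu's theorem \cite{Voi}, the mean spectral
distribution of $B(X)^*B(X)$ converges weakly to that of $B(s)^*B(s)$. The
latter then gives no mass to $(-\infty,c^2)$, and $\varphi$ is faithful.

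\medskip\noindent\textbf{Step 1: compactness.}
By the Schmidt decomposition, for $N\ge n$ every unit vector of
$\C^n\otimes\C^N$ has the form $\xi(b,v)=\sum_{a=1}^nb_a\otimes v_a$. Here the
$v_a$ are orthonormal, and the $b_a$ are pairwise orthogonal, possibly zero,
with $\sum\|b_a\|^2=1$. The set of such $b$ is compact and independent of $N$,
and $\|\xi(b,v)-\xi(b',v)\|=\|b-b'\|_F$.

It is therefore enough to find, for each fixed $b$, a number $\eps>0$ such that
\begin{equation}\label{eq:fixedb}
\inf_v\|B(X)\xi(b,v)\|\ge\eps\quad\text{is likely.}
\end{equation}
When $\|B(X)\|\le M$, the same bound with $\eps/2$ then holds for all $b'$
within distance $\eps/(2M)$ of $b$, and finitely many such neighborhoods cover
all $b$.

Fix $b$, and number its nonzero vectors $b_1,\dots,b_k$. Let $\RR$ be their
span, and let $\LL=\sum_{i\ge1}B_i\RR$.

\medskip\noindent\textbf{Step 2: the case $B_0\RR\not\subseteq\LL$.}
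Let $Q$ be the orthogonal projection onto $\LL^\perp$. Then
$(Q\otimes I)B(X)\xi(b,v)=\sum_aQB_0b_a\otimes v_a$. The norm of this vector is
a positive number independent of $N$, $X$ and $v$. So \eqref{eq:fixedb} holds.

\medskip\noindent\textbf{Step 3: the case $B_0\RR\subseteq\LL$.}
Now $\LL=B\RR$ has dimension at least $k+1$. Fix $v_1,\dots,v_k$, and let $\Pi$
be the projection onto their orthogonal complement. By unitary invariance, the
vectors $\Pi X_iv_a$ are independent centered complex Gaussian vectors with
covariance $\Pi/N$. Hence
\[
(I\otimes\Pi)B(X)\xi(b,v)=\sum_{i\ge1}\sum_{a\le k}B_ib_a\otimes\Pi X_iv_a
\]
is complex Gaussian with covariance $\Gamma\otimes\Pi/N$, where
$\Gamma=\sum_{i\ge1}\sum_aB_ib_ab_a^*B_i^*$ has range $\LL$. Let $\gamma$ be the
least nonzero eigenvalue of $\Gamma$, and put $d=(k+1)(N-k)$. For $N>k$ we have
$d\ge N$. In an eigenbasis of the covariance, at least $d$ coordinates have
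variance at least $\gamma/N$. Bounding their joint density by its maximum gives
\[
\mathbb P\big(\|B(X)\xi(b,v)\|\le t\big)\le\frac{(Nt^2/\gamma)^d}{d!}
\le(et^2/\gamma)^d .
\]

For $\eps\le1$, the set of orthonormal $k$-tuples in $\C^N$ contains an
$\eps$-net, in the Frobenius norm, with at most $(3\sqrt k/\eps)^{2kN}$ points.
Suppose that $\|B(X)\|\le M$ and that the infimum in \eqref{eq:fixedb} is less
than $\eps$. Then $\|B(X)\xi(b,v)\|\le(1+M)\eps$ at some point $v$ of the net.
The probability of this is at most
\[
\Big(\frac{3\sqrt k}\eps\Big)^{2kN}
\Big(\frac{e(1+M)^2\eps^2}\gamma\Big)^{(k+1)(N-k)}=C_\eps\,(C\eps^2)^N,
\]
where $C_\eps$ is independent of $N$, and $C$ is independent of $N$ and $\eps$.
Choosing $\eps$ with $C\eps^2<1$ proves \eqref{eq:fixedb}.
\end{proof}

\begin{propo}[Reduction to the core]\label{propo:core}
Let $A$ be a square pencil. There is $C$ such that, for all small $\eps>0$,
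\[
\NN_{A^\circ(s)}(\eps/C)\le\NN_{A(s)}(\eps)-k(A)\le\NN_{A^\circ(s)}(C\eps).
\]
The outer terms are understood to be $0$ if the core is empty.
\end{propo}

\begin{proof}
In bases adapted to $\RR_-\subseteq\RR_+$ and $A\RR_-\subseteq A\RR_+$, the
pencil takes the form
\[
\begin{pmatrix}A'&*&*\\0&A^\circ&*\\0&0&A''\end{pmatrix},
\]
where some block rows or columns may be absent. The pencil $A''$ is expanding,
because $e(\RR)<e(\RR_+)$ whenever $\RR\supsetneq\RR_+$.

The pencil $A'^*$ is expanding too. Let $\mathcal U\subseteq A\RR_-$ be a
nonzero subspace, and put $\RR=\RR_-\ominus A'^*\mathcal U$. Then
$A\RR\subseteq A\RR_-\ominus\mathcal U$. In particular $\RR\ne\RR_-$, so
\[
e(\RR_-)>e(\RR)\ge e(\RR_-)-\dim A'^*\mathcal U+\dim\mathcal U .
\]

By Proposition~\ref{propo:expand}, $A'(s)$ has a bounded right inverse and
$A''(s)$ has a bounded left inverse. Column operations with the first, and row
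operations with the second, remove the starred blocks. Thus
$A(s)=U\big(A'(s)\oplus A^\circ(s)\oplus A''(s)\big)V$ with $U,V$ invertible in
$M_n(\mathcal A)$. For small $\eps$ we have $\NN_{A''(s)}(\eps)=0$. Since
$A'(s)A'(s)^*$ is invertible, we also have
$\NN_{A'(s)}(\eps)=\dim\RR_--\dim A\RR_-=k(A)$. Now apply
Lemma~\ref{lem:count}.
\end{proof}

\subsection{Unsplittable \texorpdfstring{$\Rightarrow$}{implies} linear
counting bound}\label{sec:wegner}

\begin{propo}\label{propo:wegner}
If $D$ is unsplittable, then $\NN_{D(s)}(\eps)=O(\eps)$.
\end{propo}

\begin{proof}
Let $m$ be the size of $D$, and let $T=D(s)$. If $D_i=0$ for all $i\ge1$, then
$D_0$ is invertible by fullness, and there is nothing to prove. Assume
otherwise.

Let $v\in\C^m$ be a unit vector. The restriction of $D$ to $v^\perp$ is
expanding. So $T$ is bounded below on the range of $(I-vv^*)\otimes1$, by
Proposition~\ref{propo:expand}; for $m=1$ this statement is vacuous. Writing
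$\xi''=(vv^*\otimes1)\xi$, we get
$\|\xi-\xi''\|\le C_v(\|T\xi\|+\|T\|\|\xi''\|)$ for every vector $\xi$. Hence
$T^*T+vv^*\otimes1$ is invertible. It depends continuously on $v$ in norm, so
by compactness there is $c>0$ such that
\[
T^*T+vv^*\otimes1\succeq2c\qquad\text{for all unit vectors }v .
\]

Let $P=\mathbf 1_{[0,\eps]}(|T|)$, with $\eps^2\le c$. Compressing by $P$ and
applying $\tau$ gives $\eps^2\tau(P)+v^*\E(P)v\ge2c\,\tau(P)$. So
$\E(P)\succeq c\,\NN_T(\eps)I$, and
\[
Y_\eps\succeq\frac{\E(P)}{2\eps}\succeq\frac{c\,\NN_T(\eps)}{2\eps}\,I .
\]
The pencil $D^*$ is also unsplittable, so after decreasing $c$ the same bound
holds for $X_\eps$. Lemma~\ref{lem:herm} now yields
\[
\Big(\frac{c\,\NN_T(\eps)}{2\eps}\Big)^2\sum_{i\ge1}\|D_i\|_F^2
\le\Tr\big(X_\eps\,\eta_D(Y_\eps)\big)\le m.\qedhere
\]
\end{proof}

\begin{coro}\label{coro:depth}
If $A$ is full of depth $\ell\ge1$, then $\NN_{A(s)}(\eps)=O(\eps^{1/\ell})$.
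\end{coro}

\begin{proof}
For $\ell=1$, combine Proposition~\ref{propo:wegner} with additivity and
Lemma~\ref{lem:count}. For $\ell>1$, the pencil $A$ is left--right equivalent
to
\begin{equation}\label{eq:factor}
\begin{pmatrix}D&E\\0&B\end{pmatrix}
=\begin{pmatrix}I&0\\0&B\end{pmatrix}
\begin{pmatrix}I&E\\0&I\end{pmatrix}
\begin{pmatrix}D&0\\0&I\end{pmatrix},
\end{equation}
where $D$ is the socle and $B$ is full of depth $\ell-1$. The middle factor is
invertible. By Lemma~\ref{lem:count} and induction, for small $\eps$,
\[
\NN_{A(s)}(\eps^\ell)\le\NN_{B(s)}(\eps^{\ell-1})+\NN_{D(s)}(C\eps)=O(\eps).
\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Strictly accretive solution
\texorpdfstring{$\Rightarrow$}{implies} LR-semisimple}

The next proposition extends the splitting lemma for doubly stochastic maps
\cite[\S3.3]{K1} to biased pencils. Its first step is the balanced polar
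decomposition of \cite{AEK19}, which is also used in \cite{K3}.

\begin{propo}\label{propo:converse}
Let $A$ be a Hermitian pencil. If $W^{-1}=iA_0+\eta_A(W)$ has a solution with
$\Re W\succ0$, then $A$ is LR-semisimple.
\end{propo}

\begin{proof}
\textbf{Step 1: normalization.}
Write $W=(\Re W)^{1/2}(I+iM)(\Re W)^{1/2}$ with $M$ Hermitian. Then $W=bUb^*$,
where $b=(\Re W)^{1/2}(I+M^2)^{1/4}$ and $U=(I+iM)(I+M^2)^{-1/2}$. The matrix
$U$ solves the same equation for the pencil $b^*Ab$. So we may assume that
$W=K+iV$ is unitary, with $K\succ0$ and $V=V^*$. With $\eta=\eta_A$, we then
have
\[
K^2+V^2=I,\qquad\eta(K)=K,\qquad A_0=-V-\eta(V).
\]
The map $\eta$ is similar to the unital completely positive map
$X\mapsto K^{-1/2}\eta(K^{1/2}XK^{1/2})K^{-1/2}$, so its spectral radius is
$1$. It is self-adjoint, and is therefore a contraction for $\|\cdot\|_F$.

\medskip\noindent\textbf{Step 2: fullness.}
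Let $\RR$ be a subspace, and let $P$ and $Q$ be the orthogonal projections onto
$\RR$ and $A\RR$. Then $Q^\perp A_iP=0$ for all $i\ge0$, which gives
\[
KP=\eta(KQ)P,\qquad -Q^\perp VP=Q^\perp\eta(P^\perp VQ)P .
\]
Consequently,
\begin{equation}\label{eq:two}
\|KP\|_F\le\|KQ\|_F,\qquad\|Q^\perp VP\|_F\le\|P^\perp VQ\|_F .
\end{equation}
Add the squares of these inequalities to the identity
$\|QVP\|_F^2=\|PVQ\|_F^2$. Since $K^2+V^2=I$, the result is $\Tr P\le\Tr Q$. So
$A$ is full.

\medskip\noindent\textbf{Step 3: splitting.}
Suppose that $\RR$ is tight. Then both inequalities in \eqref{eq:two} are
equalities. This forces $\eta(KQ)=KP$ and $\eta(P^\perp VQ)=-Q^\perp VP$. For a
self-adjoint contraction, $\|\eta(X)\|_F=\|X\|_F$ implies $\eta^2(X)=X$. So
also $\eta(KP)=KQ$ and $\eta(Q^\perp VP)=-P^\perp VQ$.

It follows that $\Tr\big(KP\,\eta(KQ)\big)=\Tr\big(\eta(KP)\,KQ\big)$ is equal
both to $\Tr(KPKP)$ and to $\Tr(KQKQ)$. Using $\eta(K)=K$, we obtain
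\begin{multline*}
\sum_{i\ge1}\|K^{1/2}(QA_i-A_iP)K^{1/2}\|_F^2\\
=\Tr(KQKQ)+\Tr(KPKP)-2\Re\Tr\big(KP\,\eta(KQ)\big)=0 .
\end{multline*}
Thus $QA_i=A_iP$ and $A_iQ=PA_i$ for $i\ge1$. These relations give
\[
P^\perp A_0Q=-P^\perp VQ-\eta(Q^\perp VP)=0 .
\]
So $QA_iP^\perp=0$ for all $i\ge0$, that is, $A\RR^\perp\subseteq(A\RR)^\perp$.
Every subobject of $A$ is therefore a direct summand, and $A$ is semisimple.
\end{proof}

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem~A]
If $\ell=0$, then $A$ is not full. Proposition~\ref{propo:core} gives
$\NN_S(\eps)=k(A)>0$ for all small $\eps$, which proves (i).

The tuples $(s_i)$ and $(-s_i)$ have the same distribution. So $\mu_S$ is
symmetric and equals $\nu_A$. For full $A$, parts (ii) and (iii) are therefore
contained in Theorem~\ref{theo:full}.

For general $A$ with $\ell\ge1$, apply Theorem~\ref{theo:full} to $A^\circ$.
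With Proposition~\ref{propo:core} it gives
$\mu_S(\{0<|x|\le\eps\})\asymp\eps^{2/(\ell+1)}$. By Lemma~\ref{lem:puiseux},
$f(x)$ is a convergent Puiseux series for small $x>0$. Its leading term must be
$c\,x^{2/(\ell+1)-1}$ with $c>0$. Since $f$ is even, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~B]
After replacing $A_0$ by $A_0-\lambda I$ we may take $\lambda=0$.

\medskip\noindent\textbf{(i).}
The case $\ell=0$ is as in Theorem~A. For $\ell\ge1$,
Proposition~\ref{propo:core} and Corollary~\ref{coro:depth} give
$\mu_S(\{0\})=k(A)/n$, in agreement with \cite{MSY}, and
$\mu_S(\{0<|x|\le\eps\})=O(\eps^{1/\ell})$. Lemma~\ref{lem:puiseux} turns this
into $f(x)=O(|x|^{1/\ell-1})$.

For sharpness, let $\mathsf N$ be the nilpotent Jordan block of size $\ell$,
and let $\mathsf F$ be the permutation matrix that reverses the coordinates.
The pencil $A=\mathsf F(x_1I+\mathsf N)$ is Hermitian and full. Its tight
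subspaces are the invariant subspaces of $\mathsf N$. These form a chain, so
the depth is $\ell$. For real $t\ne0$, the matrix $(tI+\mathsf N)^{-1}$ has an
entry $\pm t^{-\ell}$, so $tI+\mathsf N$ has a singular value at most
$|t|^\ell$. Hence
$\NN_S(\eps)\ge\NN_{s_1}(\eps^{1/\ell})\asymp\eps^{1/\ell}$.

\medskip\noindent\textbf{(ii).}
Corollary~\ref{coro:depth} gives $\mu_S([-\eps,\eps])=O(\eps)$. For
$v\in\C^n$, the algebraic function $v^*G(z)v$ is the Cauchy transform of a
positive measure dominated by $n\|v\|^2\mu_S$. By Lemma~\ref{lem:puiseux} its
expansion at $0$ has no negative powers, so it extends continuously to a real
neighborhood of $0$. By polarization, so does $G$.

\medskip\noindent\textbf{(iii).}
The limit $W_0=iG(i0)$ of $W(u)$ as $u\downarrow0$ satisfies
$(iA_0+\eta_A(W_0))W_0=I$, by \eqref{eq:dyson}. Also
$\Re W_0=-\Im G(i0)\succ0$. Proposition~\ref{propo:converse} applies.
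\end{proof}

\subsection{Corollaries for polynomials}

Let $\FF=\C\langle x_1,\dots,x_r\rangle$. A nonconstant element of $\FF$ is
\textbf{irreducible} if it is not a product of two nonconstant elements. We use
two classical facts \cite{Cohn}. First, every right ideal of $\FF$ is a free
module. Second, for each $P\in\FF$ there are $n$ and $U,V\in GL_n(\FF)$ such
that $U(P\oplus I_{n-1})V$ is a pencil (Higman's linearization). The module
argument below comes from Cohn's factorization theory.

\begin{coro}\label{coro:irred}
If $P\in\FF$ is irreducible, then $\NN_{P(s)}(\eps)=O(\eps)$.
\end{coro}

\begin{proof}
Let $A=U(P\oplus I_{n-1})V$ be a pencil. We have $P(s)\ne0$: in the Fock space
model, the top-degree component of $P(s)$ applied to the vacuum is the
top-degree part of $P$. So $\NN_{A(s)}(0)=\NN_{P(s)}(0)<1$, and $k(A)=0$ by
Proposition~\ref{propo:core}.

Take a composition series of $A$, with unsplittable factors $D_1,\dots,D_q$.
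Repeated use of \eqref{eq:factor} gives $P\oplus I=Z_q\cdots Z_1$, where $Z_j$
equals $D_j\oplus I$ up to left and right factors in $GL_n(\FF)$. We claim that
at most one $Z_j(s)$ is non-invertible. The result then follows from
Lemma~\ref{lem:count} and Proposition~\ref{propo:wegner}.

In the finite von Neumann algebra $M_n(\mathcal A)$, one-sided inverses are
two-sided, so a product is invertible only if all its factors are. If the claim
fails, we can therefore write $P\oplus I=ZZ'$, where $Z,Z'\in M_n(\FF)$ and
neither $Z(s)$ nor $Z'(s)$ is invertible.

The right module $Z\FF^n$ contains $P\FF\oplus\FF^{n-1}$. So it equals
$\mathfrak a\oplus\FF^{n-1}$ for some right ideal $\mathfrak a\ni P$. This
module is free and has $n$ generators, so $\mathfrak a$ is free of rank one.
Thus $\mathfrak a=Q\FF$ and $P=QQ'$ for some $Q,Q'\in\FF$, one of which is
constant. If $Q$ is constant, then $Z\FF^n=\FF^n$, and $Z$ has a right inverse.
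If $Q'$ is constant, then $Z=(P\oplus I)M$ for some $M\in M_n(\FF)$. Cancelling
$P\oplus I$ gives $MZ'=I$. Both cases contradict the choice of $Z$ and $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $P-\lambda=P_1\cdots P_m$ with each $P_j$ irreducible. By
Lemma~\ref{lem:count} and Corollary~\ref{coro:irred},
\[
\mu_P([\lambda-\eps,\lambda+\eps])\le\sum_j\NN_{P_j(s)}(\eps^{1/m})
=O(\eps^{1/m}).
\]
The Cauchy transform of $\mu_P$ is algebraic \cite{SS}, so
Lemma~\ref{lem:puiseux} gives the bound on $f_P$. Such a factorization exists
for every $\lambda$, with $m\le d$. Covering the support by finitely many
neighborhoods, we get $f_P(x)\le C\sum_j|x-\lambda_j|^{1/d-1}$ for finitely
many points $\lambda_j$. Integrating over $[a,b]$ completes the proof.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\begin{remark}[Computing the depth]\label{rem:radical}
Suppose that some linear combination $M$ of the coefficients of $A$ is
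invertible. Then $A$ is full, and its tight subspaces are the common invariant
subspaces of the matrices $M^{-1}A_i$. So $\ell(A)$ is the nilpotency index of
the Jacobson radical of the unital algebra they generate. For an unbiased
pencil in two variables this algebra has a single generator, and $\ell(A)$ is
the size of its largest Jordan block.
\end{remark}

\begin{exa}[Binary cells]
Let $A=\mathsf F\big(x_1I+x_2(\alpha I+\mathsf N)\big)$ have size $n$, with
$\alpha\in\R$, and put $\gamma=1+\alpha^2$. The depth is $n$. With
$L=\gamma^{-1/4}\mathsf F$ and $R=\gamma^{-1/4}I$, the diagonal entries of
$LAR$ are $\gamma^{-1/2}(x_1+\alpha x_2)$. The entries just above them are
$\gamma^{-1/2}x_2$, and their components orthogonal to $\ZZ_j$ have norm
$\gamma^{-1}$. By \eqref{eq:uniserial}, $\kappa(A)=\gamma^{-(2n-1)/2}$, so
\[
f(x)\sim\frac1{\pi n}\sin\Big(\frac\pi{n+1}\Big)\,
\gamma^{-\frac{2n-1}{n+1}}\,|x|^{-\frac{n-1}{n+1}} .
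\]
This agrees with the formula obtained by other methods in
\cite[Theorem~B]{K2}. Taking direct sums with $x_1I$, we see that the exponents
of full unbiased pencils of size $n$ are exactly the numbers
$(\ell-1)/(\ell+1)$ with $1\le\ell\le n$.
\end{exa}

\begin{exa}[The depth is not a commutative pole order]
Let $c_1,\dots,c_m$ be the operators of exterior multiplication by the basis
vectors on $\bigwedge\C^m$, and let $B=x_{m+1}I+\sum_{i\le m}c_ix_i$. In
commuting variables $(\sum c_ix_i)^2=0$, so $B^{-1}$ has only a double pole.
However, the $c_i$ generate the exterior algebra, whose radical has nilpotency
index $m+1$. By Remark~\ref{rem:radical}, both $B$ and $B^*$ have depth $m+1$,
and so does the Hermitian pencil
$\bigl(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\bigr)$. Its density blows
up like $|x|^{-m/(m+2)}$.
\end{exa}

\begin{exa}[Positivity is needed in Theorem~B(iii)]\label{exa:outside}
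The pencil
$A=\bigl(\begin{smallmatrix}0&x_1-3\\x_1-3&x_2\end{smallmatrix}\bigr)$ has
depth $2$ by Remark~\ref{rem:radical}, so it is not LR-semisimple. Since
$s_1-3$ is invertible, $S$ is invertible, and hence non-singular at $0$.
\end{exa}

\medskip\noindent\textbf{Exact exponents with a bias.}
Theorem~B gives the worst behavior at a given depth. It does not give the
exponent of each biased pencil, and the depth alone cannot do so. At depth two
we have met the blow-up $|x|^{-1/2}$, the blow-up $|x|^{-1/3}$, and a point
outside the spectrum. We do not know which further data determine the exponent.

\medskip\noindent\textbf{The constant next to an atom.}
For pencils that are not full, we have found the exponent and shown that the
constant $c$ exists, but we have not computed it. The row and column operations
in Proposition~\ref{propo:core} can change $c$, so a formula would have to
involve the blocks outside the core.

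\appendix

\section{Proofs of two standard lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:puiseux}]
By Puiseux's theorem, $g(\lambda+z)$ has a convergent expansion in powers of
some $z^{1/q}$ on a small upper half-disc, with finitely many negative powers.
Since $iy\,g(\lambda+iy)\to\nu(\{\lambda\})$ as $y\downarrow0$, the expansion
has the form \eqref{eq:puiseux}. It is continuous up to the real axis away from
$z=0$. By Stieltjes inversion, $\nu$ has the stated density on a punctured
neighborhood of $\lambda$. Compactness of the support gives the global
decomposition.

Suppose that the first nonzero term of the sum is $cz^\gamma$ with
$-1<\gamma<0$. The numbers $c$ and $ce^{i\pi\gamma}$ are not both real. So
$f_\nu(\lambda+x)\asymp|x|^\gamma$ on at least one side of $x=0$, and the
hypothesis forces $1+\gamma\ge\beta$. If there is no term with a negative
exponent, the claim holds because $\beta\le1$.
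\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The kernels of $\mathbf 1_{[0,\eps']}(|T'|)$ and of
$\mathbf 1_{[0,\eps]}(|T|)\,T'$ have $\tau$-codimension at most
$\NN_{T'}(\eps')$ and $\NN_T(\eps)$, respectively. Every nonzero vector $\xi$
in their intersection satisfies
$\|TT'\xi\|>\eps\|T'\xi\|>\eps\eps'\|\xi\|$. So this intersection meets the
range of $\mathbf 1_{[0,\eps\eps']}(|TT'|)$ only in $0$. Comparing dimensions
gives the first inequality. The second follows from the first, applied to $UTV$
and to $U^{-1}(UTV)V^{-1}$, because the counting function of an invertible
operator vanishes near $0$.
\end{proof}

\end{document}
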